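\documentclass[11pt]{amsart}

\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\defeq}{\vcentcolon=}

\title{The density of expected persistence diagrams: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The persistence diagram of a random point cloud is a random discrete measure in the plane. Chazal and Divol proved that, for a large class of subanalytic filtrations, its expectation has a Lebesgue density. Their proof combines the structure theory of subanalytic sets, a decomposition of the configuration space according to the order of the simplices, and the coarea formula. We give a short proof which needs none of the three. It starts from the definition of a subanalytic function, and its only tools are the rank theorem and the theorems of Fubini and Radon--Nikodym. The compactness, connectedness and symmetry assumptions of the original statement are not used.
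\end{abstract}

\maketitle

\section{Introduction}

Persistent homology (see \cite{EH10} for an introduction) describes a point cloud $x=(x_1,\dots,x_n)$ through a filtration, that is, an increasing family $\KK(x)=(\KK(x,r))_r$ of simplicial complexes on $\{1,\dots,n\}$. As $r$ grows, homology classes of degree $s$ appear and disappear. The pairs formed by their birth and death times make up the \emph{persistence diagram} $D_s[\KK(x)]$. Once the classes that never die are discarded, this is a finite multiset in
\begin{equation}
\Delta\defeq\{(r_1,r_2)\in\R^2,\ r_1<r_2\},
\end{equation}
which we identify with a sum of Dirac masses.

When the point cloud $\X$ is random, the simplest summary of the law of its diagram is the \emph{expected diagram}, the measure $B\mapsto E[D_s[\KK(\X)](B)]$. It determines the mean of every statistic obtained by summing a function over the points of the diagram, such as the persistence surface of \cite{Ada17}. For large point clouds, its limit is studied in \cite{HST18}. For point clouds of fixed size, the basic result is due to Chazal and Divol \cite[Theorem 3.1]{CD19}: if $\X$ has a density and the filtration satisfies a few natural assumptions, then the expected diagram has a density on $\Delta$. This density has since become an object of inference: \cite{WKR24} estimates it in the supremum norm, and \cite{HKK26} builds a two-sample test on it. The theorem is extended to cross-persistence diagrams in \cite{MBB26}.

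The only proof of the general theorem that we know of is the original one, which has three stages. First, exceptional sets are controlled by structure theorems of subanalytic geometry: stability under complements, subanalyticity of the locus where a subanalytic function is analytic, and uniformization \cite[Lemmas 2.5 and 2.6]{CD19}. Next, each filtration value is shown to come from a unique minimal simplex, and the configuration space is cut, up to an exceptional set, into open subanalytic pieces on which the pairing of the simplices is constant \cite[Section 4]{CD19}. Finally, the density is computed on each piece with the coarea formula.

\medskip
\paragraph*{Contributions of the paper.}
We prove the theorem of Chazal and Divol, under weaker assumptions, without these three stages. By the Radon--Nikodym theorem, it is enough to show that a fixed Lebesgue null set $B\subset\Delta$ almost surely contains no point of the diagram. We show that it almost surely contains \emph{no pair of filtration values at all}. It then does not matter which simplices persistence pairs together, whether this pairing is locally constant, or whether minimal simplices are unique. What remains is to check that two gradients are independent at one typical point. As for exceptional sets, they only have to be of measure zero, and not subanalytic. This follows directly from the definitions, by an induction on the dimension.

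Several ingredients are borrowed. The reason why the two gradients are independent, namely that a minimal simplex realizing the death time has a vertex which moves the death time but not the birth time, comes from \cite[Section 4]{CD19}. Lemma \ref{lem:sign} is the argument given by Mityagin \cite{Mit20} for zero sets of analytic functions. The statement of Lemma \ref{lem:analytic} is classical, and descending to hypersurfaces is a standard device in the subject (see \cite{BM88} for the general theory). The fact that submersions pull null sets back to null sets is also well known \cite{Pon87}. Our contribution is to show that these elementary arguments are enough for the whole theorem.

Section \ref{sec:preli} recalls the rank theorem and states two lemmas. The results are stated in Section \ref{sec:statements}, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:examples} contains examples. The two lemmas are proved in Appendix \ref{app:lemmas}, so that Section \ref{sec:proof} and this appendix form the complete proof. The other appendices treat two variants of the theorem.

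\section{Preliminaries}\label{sec:preli}

In this section, $N$ and $Y$ are second countable real analytic manifolds without boundary. A subset of such a manifold is \emph{negligible} if it has Lebesgue measure zero in every chart. Every family of open sets has a countable subfamily with the same union, so negligibility can be checked locally. A \emph{hypersurface} is an analytic submanifold of codimension one, not necessarily closed. Hypersurfaces are negligible.

\subsection{The rank theorem}

\begin{theorem}[Rank theorem {\cite[Chapter 1]{Nar68}}]
Let $\Phi:N\to Y$ be an analytic map whose differential has constant rank $k$ near a point $z$. In suitable analytic charts centered at $z$ and $\Phi(z)$, it is given by $\Phi(u)=(u_1,\dots,u_k,0,\dots,0)$.
\end{theorem}

The map $\Phi$ is a \emph{submersion at $z$} if its differential at $z$ is onto, in which case it is onto near $z$. Three facts are read off this normal form, the last one with Fubini's theorem.
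\begin{enumerate}
\item[(R1)] If $k<\dim Y$, then some neighborhood of $z$ has a negligible image.
\item[(R2)] If $k=\dim Y$, then $z$ has arbitrarily small open neighborhoods $V$ such that $\Phi(V)$ is open and $\Phi$ has an analytic right inverse $\sigma:\Phi(V)\to V$.
\item[(R3)] If $\Phi:N\to Y$ is analytic and $B\subset Y$ is negligible, then the points of $\Phi^{-1}(B)$ at which $\Phi$ is a submersion form a negligible set.
\end{enumerate}

\subsection{Background on subanalytic functions}

The \emph{sign} of a real number is $-1$, $0$ or $1$.

\begin{definition}\label{def:sub}
A set $A\subset N$ is \emph{semianalytic} if, near each point of $N$, membership in $A$ is determined by the signs of finitely many analytic functions. A subset of $Y$ is \emph{subanalytic} if, near each point of $Y$, it coincides with the projection of a relatively compact semianalytic subset of some product $N\times Y$. A function $f:Y\to\R^l$ is \emph{subanalytic} if its graph is a subanalytic subset of $Y\times\R^l$.
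\end{definition}

The same definitions apply when there is a boundary. They are local, and so they pass to open subsets. We need only the next two lemmas, which are proved in Appendix \ref{app:lemmas}.

\begin{lemma}\label{lem:sign}
Let $g:N\to\R$ be analytic. Outside a countable union of hypersurfaces, every point of $N$ has a neighborhood in $N$ on which the sign of $g$ is constant. In particular, almost every point has one.
\end{lemma}

\begin{lemma}\label{lem:analytic}
A subanalytic function $f:Y\to\R^l$ is analytic on an open set with negligible complement.
\end{lemma}

\section{Existence of the density}\label{sec:statements}

Let $M\subset\R^D$ be a real analytic submanifold of dimension $d$, possibly with boundary, and let $\HH_{dn}$ be the $dn$-dimensional Hausdorff measure on $M^n$, which is its Riemannian volume. The non-empty subsets of $\{1,\dots,n\}$ are called simplices and form a set $\FF_n$. A \emph{filtering function} is a continuous map $\varphi=(\varphi[J])_{J\in\FF_n}:M^n\to\R^{\FF_n}$. We consider the following assumptions, labelled as in \cite{CD19}.
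\begin{enumerate}
\item[(K1)] The entry $\varphi[J](x)$ is a function of the points $x_j$, $j\in J$, alone.
\item[(K3)] If $J\subset J'$, then $\varphi[J]\leq\varphi[J']$.
\item[(K4)] If $|J|\geq2$, $j\in J$, and $\varphi[J]$ does not depend on $x_j$ on an open set $U\subset M^n$, then $\varphi[J]=\varphi[J\setminus\{j\}]$ on $U$.
\item[(K5)] The function $\varphi$ is subanalytic, and no entry $\varphi[J]$ is constant on a non-empty open set.
\end{enumerate}
Subanalyticity may be understood for $\varphi$ as a whole or entry by entry, as Lemma \ref{lem:analytic} covers both readings.

By (K3), the complexes $\KK(x,r)\defeq\{J\in\FF_n,\ \varphi[J](x)\leq r\}$ form a filtration $\KK(x)$. From the construction of persistence diagrams \cite[Section VII.1]{EH10}, we use that $D_s[\KK(x)]$ has at most $2^n$ points, each of the form
\begin{equation}\label{eq:pair}
\Phi_{IJ}(x)\defeq(\varphi[I](x),\varphi[J](x))
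\end{equation}
for some simplices $I,J$ with $|I|=s+1$. The pairs $(I,J)$ that occur are determined by the signs of the differences between the entries of $\varphi(x)$. Hence $x\mapsto D_s[\KK(x)](B)$ is a bounded Borel function for each Borel set $B$, and the expected diagram is a well-defined finite measure.

\begin{theorem}\label{thm:main}
Let $n\geq1$ and let $\X$ be a random element of $M^n$ whose law is absolutely continuous with respect to $\HH_{dn}$. If $\varphi$ satisfies (K1), (K3), (K4) and (K5), then for every $s\geq0$ the measure $E[D_s[\KK(\X)]]$ has a Lebesgue density on $\Delta$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.1]{CD19}. There, $M$ is also compact and connected, and $\varphi$ satisfies a symmetry assumption (K2). Moreover, (K5) is stated there by requiring each $\nabla\varphi[J]$ to be nonzero outside a subanalytic set with empty interior, which prevents $\varphi[J]$ from being constant on a non-empty open set.
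\end{remark}

In the Rips--Vietoris and \v Cech filtrations all vertices enter at time $0$, so that (K5) fails. It is replaced by the following assumption.
\begin{enumerate}
\item[(K5')] The function $\varphi$ is subanalytic, $\varphi[\{j\}]\equiv0$ for all $j$, and no entry $\varphi[J]$ with $|J|\geq2$ is constant on a non-empty open set.
\end{enumerate}
The same proof then gives \cite[Theorem 3.3]{CD19}, as explained in Appendix \ref{app:variant}.

\begin{theorem}\label{thm:variant}
Replace (K5) by (K5') in Theorem \ref{thm:main}. The conclusion remains true for $s\geq1$, and $E[D_0[\KK(\X)]]$ has a density with respect to length on the half-line $\{0\}\times[0,\infty)$.
\end{theorem}

The number of points may also be random, as in \cite[Corollary 3.4]{CD19}. Suppose that a filtering function satisfying (K1) and (K3)--(K5) is given for each $n$, and label the points of a finite set uniformly at random.

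\begin{corollary}\label{cor:random}
Let $M$ be compact, and let $\X$ be a point process whose law is absolutely continuous with respect to that of the Poisson process of intensity $\HH_d$ on $M$. For every $s\geq0$, the measure $E[D_s[\KK(\X)]]$ has a Lebesgue density $\Delta\to[0,\infty]$. This density is integrable if $E[2^{|\X|}]<\infty$.
\end{corollary}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Almost surely no point of $\X$ lies on $\partial M$, so we replace $M$ by $M\setminus\partial M$. The negligible subsets of $M^n$ are then the $\HH_{dn}$-null sets.

By Lemma \ref{lem:analytic}, $\varphi$ is analytic on an open set $\Omega\subset M^n$ with negligible complement. Write $\nabla^j$ for the gradient in the variable $x_j$. Call $x\in\Omega$ \emph{generic} if each $\nabla^j\varphi[J]$ which vanishes at $x$ vanishes on a neighborhood of $x$. By Lemma \ref{lem:sign}, applied on $\Omega$ to the finitely many analytic functions $\|\nabla^j\varphi[J]\|^2$, almost every point is generic.

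\begin{lemma}\label{lem:rank}
Let $x$ be generic and let $\varphi[I](x)<\varphi[J](x)$. Assume that no proper face of $J$ has the same value as $J$ at $x$. Then $\Phi_{IJ}:\Omega\to\R^2$ is a submersion at $x$.
\end{lemma}

\begin{proof}
By (K3), there is a vertex $j\in J\setminus I$. The gradients of $\varphi[I]$ and $\varphi[J]$ at $x$ are linearly independent as soon as
\[
\nabla^j\varphi[I](x)=0,\qquad \nabla\varphi[I](x)\neq0,\qquad \nabla^j\varphi[J](x)\neq0.
\]
The first relation follows from (K1). If the second failed, then by genericity $\varphi[I]$ would be constant near $x$, contradicting (K5). If the third failed, then by genericity $\varphi[J]$ would not depend on $x_j$ on a small product of coordinate balls around $x$. If $J=\{j\}$, this makes $\varphi[J]$ constant there by (K1), contradicting (K5). Otherwise, (K4) gives $\varphi[J\setminus\{j\}](x)=\varphi[J](x)$, contradicting the assumption on $J$.
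\end{proof}

Let $B\subset\Delta$ be a negligible Borel set. By (R3), the set
\[
Z\defeq\bigcup_{I,J\in\FF_n}\{x\in\Omega,\ \Phi_{IJ}(x)\in B\text{ and }\Phi_{IJ}\text{ is a submersion at }x\}
\]
is negligible. Suppose that $x$ is generic and that $D_s[\KK(x)]$ has a point in $B$. By \eqref{eq:pair}, this point is some $\Phi_{IJ}(x)$. Replacing $J$ by a minimal face with the same value at $x$, we get $x\in Z$ from Lemma \ref{lem:rank}.

Almost surely, $\X$ is generic and lies outside $Z$, so that $D_s[\KK(\X)](B)=0$. Thus the finite measure $E[D_s[\KK(\X)]]$ vanishes on every negligible Borel set. By the Radon--Nikodym theorem, it has a density. \qed

\begin{remark}
The masses of the points of the diagram play no role in this argument. It applies unchanged to normalized diagrams, or with any bounded nonnegative measurable weights, even if they depend on the whole point cloud.
\end{remark}

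\section{Examples}\label{sec:examples}

\subsection{Rips--Vietoris and \v Cech filtrations}
On $M=\R^d$, $d\geq1$, these filtrations are given respectively by
\[
\varphi[J](x)=\max_{i,j\in J}\|x_i-x_j\|\qquad\text{and}\qquad\varphi[J](x)=\min_{y\in\R^d}\max_{j\in J}\|x_j-y\|.
\]
The assumptions are checked in \cite[Section 5]{CD19}, with Cayley--Menger matrices in the \v Cech case. Convexity handles both filtrations at once.

Assumptions (K1) and (K3) are clear. Both functions are convex in $x$, the second as a partial minimum of a function which is convex in $(x,y)$. Let $|J|\geq2$ and $j\in J$. As a function of $x_j$, the entry $\varphi[J](x)$ has minimum $\varphi[J\setminus\{j\}](x)$, reached by placing $x_j$ on another vertex. A convex function is at its minimum wherever it is locally constant, which gives (K4).

Both functions are semialgebraic by the Tarski--Seidenberg theorem, hence subanalytic, and they vanish on singletons. Since $\varphi[J](tx)=t\varphi[J](x)$ for $t>0$, an entry which is constant on an open set is zero there. For $|J|\geq2$, the zero set of $\varphi[J]$ is a proper linear subspace. Thus (K5') holds and Theorem \ref{thm:variant} applies.

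\subsection{A filtration without density}
Subanalyticity was used only to show that almost every point is generic. It cannot be replaced by smoothness on an open set of full measure. Let $C\subset[0,1]$ be a Cantor set of positive measure containing $0$ and $1$. By placing a small bump on each gap of $C$, one obtains a $C^\infty$ function $h\geq0$ which vanishes exactly on $C$ and is constant on no interval. For $M=[0,1]$ and $n=2$, set
\[
\varphi[\{j\}](x)=x_j,\qquad \varphi[\{1,2\}](x)=1+\max(x_1,x_2)+h(\min(x_1,x_2)).
\]
Assumptions (K1) and (K3) hold, and (K4) holds vacuously. Off the diagonal, the entries are $C^\infty$ with nonzero gradients. However, when $x\in C\times C$, the only point of $D_0[\KK(x)]$ lies on the line $r_2=r_1+1$. For $\X$ uniform, the expected diagram gives positive mass to this line.

\section{Conclusion}

The existence of a density for the expected diagram is a property of pairs of filtration values, and it can be established by differential calculus at a single generic point. Unlike the coarea computation of \cite{CD19}, the argument does not provide an integral formula for the density. That formula remains the natural starting point for quantitative questions, such as the regularity of the density or the bounds of \cite{WKR24}, which are not addressed here.

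\appendix

\section{Proofs of the two preliminary lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:sign}]
Using countably many charts, we may assume that $N$ is open in $\R^m$. For each multi-index $\alpha$, the set
\[
H_\alpha\defeq\{\partial^\alpha g=0,\ \nabla\partial^\alpha g\neq0\}
\]
is empty or a hypersurface, by the rank theorem. Suppose that the sign of $g$ is constant on no neighborhood of $z$. Then $g(z)=0$ by continuity, and some derivative of $g$ is nonzero at $z$ by analyticity. Write such a derivative of least order as $\partial_i\partial^\alpha g$. Then $z\in H_\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:analytic}]
Let $S\subset Y$ be the complement of the largest open set on which $f$ is analytic. By Definition \ref{def:sub}, the graph of $f$ is a countable union of sets $(p,q)(A)$, where $A$ is a semianalytic subset of a manifold $N$ and $(p,q):N\to Y\times\R^l$ is analytic. The sets $p(A)$ cover $Y$, so it suffices to prove the following claim.

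\smallskip
\noindent\emph{Claim. If $p:N\to Y$ and $q:N\to\R^l$ are analytic and $f\circ p=q$ on a semianalytic set $A\subset N$, then $S\cap p(A)$ is negligible.}
\smallskip

We argue by induction on $m=\dim N$. The claim is local on $N$. We may therefore assume that $N$ is open in $\R^m$, that $p$ takes its values in one chart of $Y$, and that $A$ is determined by the signs of finitely many analytic functions on $N$. Apply Lemma \ref{lem:sign} to these functions and to all the minors of the Jacobian matrix of $p$. This gives countably many hypersurfaces $H$, and none if $m=0$. Each $A\cap H$ is semianalytic in $H$, so $S\cap p(A\cap H)$ is negligible by induction.

Near any remaining point of $A$, all these signs are constant. Such a point thus has a neighborhood $V$, open in $N$ and contained in $A$, on which $p$ has constant rank. After shrinking $V$, either $p(V)$ is negligible by (R1), or $p$ has an analytic right inverse $\sigma:p(V)\to V$ on the open set $p(V)$ by (R2). In the second case, $f=f\circ p\circ\sigma=q\circ\sigma$ is analytic on $p(V)$, so $p(V)$ does not meet $S$. In both cases $S\cap p(V)$ is negligible. Countably many such sets $V$ cover the remaining points, which proves the claim.
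\end{proof}

\section{Proof of Theorem \ref{thm:variant}}\label{app:variant}

As in Section \ref{sec:proof}, almost every point is generic. By (K3) and (K5'), all entries of $\varphi$ are nonnegative.

Let $s\geq1$. The proof of Lemma \ref{lem:rank} uses the non-constancy in (K5) only for the two simplices $I$ and $J$ of its statement. When the lemma is applied to a point of the diagram, $|I|=s+1\geq2$, and $|J|\geq2$ because $\varphi[J](x)>\varphi[I](x)\geq0$. Thus (K5') suffices, and the rest of the proof is unchanged.

Let $s=0$. Each point of the diagram is $(0,\varphi[J](x))$ with $\varphi[J](x)>0$, so that $|J|\geq2$. If $x$ is generic, (K5') gives $\nabla\varphi[J](x)\neq0$, that is, $\varphi[J]:\Omega\to\R$ is a submersion at $x$. By (R3), for each negligible Borel set $B\subset[0,\infty)$, the diagram almost surely has no point in $\{0\}\times B$. The Radon--Nikodym theorem on the half-line gives the density. \qed

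\section{Proof of Corollary \ref{cor:random}}

Given that it has $n$ points, the randomly labelled Poisson process is uniform on $M^n$. Hence, whenever $P(|\X|=n)>0$, the law of $\X$ given $|\X|=n$ is absolutely continuous with respect to $\HH_{dn}$. By Theorem \ref{thm:main}, the conditional expected diagram has a density $p_n$, whose integral is at most $2^n$. By monotone convergence, $\sum_{n\geq1}P(|\X|=n)\,p_n$ is a density of $E[D_s[\KK(\X)]]$, and its integral is at most $E[2^{|\X|}]$. \qed

\end{document}
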